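\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\jx{\langle x\rangle}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp Levi conditions for degenerate $p$-evolution equations]{Sharp Levi conditions for degenerate $p$-evolution equations in Gevrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

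\begin{abstract}
We study $p$-evolution equations on the line whose real leading coefficient $a(t)$ may vanish on any closed set and to any order, with finitely many changes of sign. For lower order coefficients of size $b_j(t)\jx^{-\sigma_j}$ we give a necessary and sufficient condition on $a,b_j,\sigma_j$ for well-posedness in the Gevrey space $H^\infty_\theta(\R)$, for every $p\ge2$ and $\theta\ge1$. For degeneracies of finite order we also treat the critical index and the spaces $H^\infty(\R)$ and $L^2(\R)$. For $p=3$ this enlarges the range of indices found by Arias Junior and Ascanelli to the optimal one and answers their questions on sharpness.
\end{abstract}

\maketitle

\section{Introduction and state of the art}

The subject of this paper is the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
Pu(t,x)=f(t,x), & (t,x)\in[0,T]\times\R,\\
u(0,x)=g(x), & x\in\R,
\end{cases}
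\end{equation}
where $p\geq2$, $D=-i\partial$ and
\begin{equation}\label{P}
P=D_t+a(t)D_x^p+\sum_{j=0}^{p-1}a_j(t,x)D_x^j .
\end{equation}
The coefficient $a$ is real and continuous, and it is allowed to vanish. The $a_j$ are complex-valued and belong to $C([0,T];\mathcal B^\infty(\R))$, where $\mathcal B^\infty$ consists of the functions with bounded derivatives of all orders.

For $\theta\ge1$ and $\rho\in\R$ let $H_{\rho;\theta}$ be the Hilbert space with norm
$$\|u\|_{\rho;\theta}=\|e^{\rho|D|^{1/\theta}}u\|_{L^2(\R)}.$$
For $\rho<0$ it is a completion of $L^2$, dual to $H_{-\rho;\theta}$. We omit $\theta$ from the norm when it is clear, and set $H^\infty_\theta=\bigcup_{\rho>0}H_{\rho;\theta}$ and $H^\infty=\bigcap_sH^s$.

Problem \eqref{CP} is \emph{well-posed in $H^\infty_\theta$} if for every $\rho>0$ there are $\rho',C>0$ with the following property. For all $g\in H_{\rho;\theta}$ and $f\in C([0,T];H_{\rho;\theta})$ there is a solution $u\in C([0,T];H_{\rho';\theta})$, unique in $\bigcup_{r>0}C([0,T];H_{r;\theta})$, and
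\begin{equation}\label{wp}
\|u(t)\|_{\rho'}\le C\Big(\|g\|_{\rho}+\int_0^t\|f(s)\|_{\rho}\,ds\Big),\qquad t\in[0,T].
\end{equation}
Well-posedness in $L^2$ is defined in the same way with $L^2$ norms. In $H^\infty$, each Sobolev norm of $u$ must be estimated by some Sobolev norm of the data.

When $a$ has no zeros, the relevant quantity is the decay of $\Im a_j$ as $|x|\to\infty$. We refer to \cite{M,Doi,ABZ1,ABZ2} for the theory in $L^2$ and $H^\infty$. Sufficient conditions in $H_\theta^\infty$ are given in \cite{KB} for $p=2$, in \cite{AAC1} for $p=3$ and in \cite{AACM} for all $p$. Necessary conditions are given in \cite{Dr} for $p=2$ and in \cite{AAC2} for all $p$: for suitable analytic coefficients with $\Im a_j\ge c\jx^{-\sigma_j}$, well-posedness forces $j-(p-1)\sigma_j\le1/\theta$.

Less is known when $a$ vanishes. Cicognani and Reissig \cite{CR1,CR2} studied the sufficiency and the necessity of Levi conditions for Schr\"odinger equations with $a(t)\asymp t^\ell$. The work closest to ours is that of Arias Junior and Ascanelli \cite{AA}. They take $p=3$, $|a(t)|\asymp t^\ell$, and analytic coefficients $a_1,a_2$ of size $t^{k_j}\jx^{-\sigma_j}$. Put $\kappa_j=(k_j+1)/(\ell+1)$. In the principal case $\sigma_j,\kappa_j<1$, their main theorem gives well-posedness in $H^\infty_\theta$ for
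\begin{equation}\label{old}
1<\theta<\frac1{\tilde q},\qquad \tilde q=\max_{j=1,2}\Big\{j-\frac{2}{\sigma_j^{-1}+\kappa_j^{-1}-1}\Big\},
\end{equation}
provided that
\begin{equation}\label{oldhyp}
\ell<2k_2+1,\qquad \sigma_2>\frac{k_2+1}{2+3k_2-\ell}.
\end{equation}
They ask whether these restrictions and this range of $\theta$ are sharp, and in particular whether $\ell<2k_2+1$ is only technical.

We show that $\ell<2k_2+1$ is necessary, whereas the range \eqref{old} and the second condition in \eqref{oldhyp} can be improved. The optimal statement follows from a characterization of well-posedness which holds for every $p$ and needs no assumption on the order of vanishing.

\section{Main result}

We assume that
\begin{equation}\label{sign}
[0,T]\text{ is a finite union of intervals on each of which $a\ge0$ or $a\le0$,}
\end{equation}
and we put $A(t)=\int_0^t|a(s)|\,ds$. For $1\le j\le p-1$ fix continuous functions $b_j\ge0$ on $[0,T]$ and numbers $\sigma_j>0$, and set
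$$B_j(t,x)=b_j(t)\jx^{-\sigma_j},\qquad B_0=1.$$
For $\theta_0\ge1$ let $\cP_{\theta_0}$ be the class of operators \eqref{P} such that, for some $C>0$,
\begin{equation}\label{coef}
|\partial_x^na_j(t,x)|\le C^{n+1}n!^{\theta_0}B_j(t,x),\qquad n\in\N_0,\quad 0\le j\le p-1 .
\end{equation}
We call $P$ \emph{extremal} if $P\in\cP_1$ and $\Im a_j\ge cB_j$ for $1\le j\le p-1$, with $c>0$. An example is
\begin{equation}\label{model}
D_t+a(t)D_x^p+i\sum_{j=1}^{p-1}b_j(t)\jx^{-\sigma_j}D_x^j.
\end{equation}

\begin{definition}
For a continuous $b\ge0$ let
$$\omega_b(r)=\sup\Big\{\int_Ib\,dt:\ I\subset[0,T]\text{ an interval},\ \int_I|a|\,dt\le r\Big\},\qquad r>0.$$
Given $\tau\ge0$, the pair $(b,\sigma)$ is \emph{$\tau$-admissible} if either $b\equiv0$, or
$$\sigma>\tau\qquad\text{and}\qquad\omega_b(r)=o(r^\tau)\quad\text{as }r\to0^+.$$
\end{definition}

The first requirement concerns only the decay in space and the second only the degeneracy in time. Our main result says that the two do not interact.

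\begin{theorem}\label{main}
Let $p\ge2$ and $\theta\ge1$, assume \eqref{sign}, and set
$$\tau_j(\theta)=\frac{j-1/\theta}{p-1}.$$
The following are equivalent:
\begin{itemize}
\item[(a)] $(b_j,\sigma_j)$ is $\tau_j(\theta)$-admissible for $1\le j\le p-1$;
\item[(b)] problem \eqref{CP} is well-posed in $H^\infty_\theta$ for every $P\in\cP_\theta$;
\item[(c)] problem \eqref{CP} is well-posed in $H^\infty_\theta$ for at least one extremal $P$.
\end{itemize}
\end{theorem}

\begin{remark}\label{imag}
For $\theta>1$ we prove that (a) is needed only for the imaginary parts. Let $P\in\cP_\theta$, with $(b_j,\sigma_j)$ merely $\tau_j(1)$-admissible for $2\le j\le p-1$, and with $B_1=1$ allowed. Then \eqref{CP} is well-posed in $H^\infty_\theta$ if
\begin{equation}\label{im}
|\Im a_j|\le CB_j^I,\qquad B_j^I=b_j^I(t)\jx^{-\sigma_j^I},\qquad 1\le j\le p-1,
\end{equation}
for some $\tau_j(\theta)$-admissible pairs $(b^I_j,\sigma^I_j)$. On the other hand, \eqref{sign} cannot be dropped, see Remark \ref{osc}.
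\end{remark}

We turn to degeneracies of finite order:
\begin{equation}\label{power}
ct^\ell\le|a(t)|\le Ct^\ell,\qquad b_j(t)=t^{k_j},\qquad \ell,k_j\ge0 .
\end{equation}
Define
\begin{equation}\label{q}
\kappa_j=\min\Big\{1,\frac{k_j+1}{\ell+1}\Big\},\qquad q_j=j-(p-1)\min\{\sigma_j,\kappa_j\},\qquad q=\max_{1\le j\le p-1}q_j .
\end{equation}
Note that $q\ge q_{p-1}\ge0$. We have $\omega_{b_j}(r)\asymp r^{\kappa_j}$ for small $r$. For $k_j\le\ell$ this follows from $t^{k_j+1}-s^{k_j+1}\le(t^{\ell+1}-s^{\ell+1})^{\kappa_j}$, which is an equality at $s=0$. For $k_j>\ell$ it follows from $b_j\le C|a|$ and $b_j(T)>0$. Theorem \ref{main} therefore gives the following.

\begin{corollary}\label{cor}
Assume \eqref{power} and let $\theta\ge1$. If $q\theta<1$, then \eqref{CP} is well-posed in $H^\infty_\theta$ for every $P\in\cP_\theta$. If $q\theta\ge1$, it is well-posed in $H^\infty_\theta$ for no extremal $P$.
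\end{corollary}

\begin{remark}
Let $p=3$. When $\sigma_j,\kappa_j<1$ we have $(\sigma_j^{-1}+\kappa_j^{-1}-1)^{-1}<\min\{\sigma_j,\kappa_j\}$, so that $q<\tilde q$. Moreover
$$q<1\iff \ell<2k_2+1\ \text{ and }\ \sigma_2>\tfrac12 .$$
If $\ell\ge2k_2+1$, well-posedness fails even in the analytic class, however large the $\sigma_j$ are. For $\ell=3$, $k_j=2$, $\sigma_j=3/4$, the range $1<\theta<5/4$ of \eqref{old} becomes $1\le\theta<2$. For $\ell=2$, $k_j=1$, $\sigma_j=2/3$, condition \eqref{oldhyp} fails, while the exact range is $1\le\theta<3/2$.
\end{remark}

At the critical index $\theta=1/q$ one can still ask for solutions on a shorter time interval, or for data with large $\rho$. We say that there is \emph{resonance} if $\sigma_j=\kappa_j$ for some $j$ with $q_j=q$.

\begin{theorem}\label{critical}
Assume \eqref{power} and $0<q<1$. Let $\theta=1/q$, $P\in\cP_1$ and
$$\beta=\min\big\{(k_j+1-(\ell+1)\sigma_j)_+:\ q_j=q\big\}.$$
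There are $c,C>0$ such that the following holds for all $T'\in(0,T]$.
\begin{itemize}
\item[(i)] If there is no resonance and $\rho>CT'^\beta$, then for data in $H_{\rho;\theta}$ problem \eqref{CP} has a unique solution in $C([0,T'];H_{c\rho;\theta})$.
\item[(ii)] Let $P$ be extremal and $\rho>0$. If $\rho<cT'^\beta$, or if there is resonance, then for $f=0$ and some $g\in H_{\rho;\theta}$ problem \eqref{CP} has no solution in $C([0,T'];L^2)$.
\end{itemize}
\end{theorem}

For extremal operators there are thus three regimes. If $\beta>0$, the problem is locally solvable, with lifespan of order $\rho^{1/\beta}$. If $\beta=0$ without resonance, $\rho$ must exceed a fixed positive number, however short the time. With resonance, no $\rho$ suffices.

Finally we consider Sobolev spaces.

\begin{theorem}\label{sobolev}
Assume \eqref{power}. Problem \eqref{CP} is well-posed in $H^\infty$ for every $P\in\cP_1$ if and only if $q=0$. It is well-posed in $L^2$ for every $P\in\cP_1$ if and only if $q=0$ and there is no resonance.
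\end{theorem}

As in \cite{Doi,KB,CR1,AA}, we use a weight which increases along the bicharacteristics. In \cite{CR1,AA} the phase space is divided into two zones, at a time which depends only on the frequency. We use instead an average of $b_j$ over the time that a wave needs to travel the distance $\jx$. This produces the minimum in \eqref{q}.

The weight is placed on the Cauchy transform of the solution. An integration by parts, familiar from the theory of wave packet and FBI transforms \cite{CF,HS}, then reduces the energy estimates to pointwise inequalities. No pseudodifferential calculus is needed. For the necessity we follow the general plan of \cite{M,Dr,AAC2} and bound a localized energy from below.

Section 3 contains the energy identity. Theorems \ref{main}, \ref{critical} and \ref{sobolev} are proved in Sections 4, 5 and 6.

\section{Preliminaries}

We fix an even function $\chi\in C_0^\infty((-1,1))$, nonincreasing on $[0,\infty)$ and equal to $1$ on $[-\frac12,\frac12]$. We write $z=x+iy$, and $\partial^\alpha$ denotes derivatives in $(x,y)$. We shall work with operators
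\begin{equation}\label{L}
L=D_t+a(t)D_x^p+\sum_{0\le r\le j\le p-1}c_{jr}(t,x)D_x^{j-r},\qquad|\partial_x^nc_{jr}|\le C^{n+1}n!^{\theta_0}B_j .
\end{equation}
Both $P\in\cP_{\theta_0}$ and its formal adjoint $P^*$ have this form, with $c_{j0}=a_j$ and $c_{j0}=\overline{a_j}$ respectively. A reversal of time preserves the form, changes the signs of $a$ and $c_{jr}$, and leaves the moduli $\omega_{b_j}$ unchanged.

If $\theta_0=1$, multiplication by a coefficient $c$ is bounded on $H_{\rho;\theta}$ for small $|\rho|$ and all $\theta\ge1$, and it depends continuously on $t$. Indeed, $c=\sum_{n\in\mathbb Z}c_n$, where $c_n$ has spectrum in $[n-1,n+1]$ and $\|c_n\|_\infty\le Ce^{-\epsilon|n|}$. Multiplication by $c_n$ has norm at most $C\|c_n\|_\infty e^{|\rho n|}$.

\subsection{The Cauchy transform}

For $y\ne0$ set
$$\cC v(z)=\frac{\sgn y}{2\pi}\int_{y\xi>0}e^{iz\xi}\,\hat v(\xi)\,d\xi .$$
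This function is holomorphic off the real axis, its jump across the axis is $v$, and $\cC D_xv=D_z\cC v$. On each side of the axis $\|\cC v(\cdot+iy)\|_{L^2}$ is nonincreasing in $|y|$, and
\begin{equation}\label{planch}
\|\cC v(\cdot+iy)\|_{L^2}^2+\|\cC v(\cdot-iy)\|_{L^2}^2=\|v\|_{-y;1}^2,\qquad y>0 .
\end{equation}
The next lemma uses the classical almost analytic extension, cf.\ \cite{Dy}.

\begin{lemma}\label{ext}
Each coefficient $c=c_{jr}$ in \eqref{L} has an extension $\tilde c(t,x,y)$, smooth in $(x,y)$ and supported in $|y|<1$, with $|\partial^\alpha\tilde c|\le CB_j$ for $|\alpha|\le p$. There is $\rho_0>0$ such that, for $v\in H^\infty$ and $m\le p$,
\begin{equation}\label{rem}
R:=\cC(cD_x^mv)-\tilde c\,D_z^m\cC v\qquad\text{satisfies}\qquad\|R\|_{L^2(|y|<1)}\le C\|v\|_{-\rho_0;\theta_0}.
\end{equation}
If $\theta_0=1$, then $\tilde c$ and $R$ are holomorphic in a fixed strip $|y|<y_1$.
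\end{lemma}

\begin{proof}
With a large constant $C'$, put $\chi_n(y)=\chi(C'(n+1)^{\theta_0-1}y)$ and
$$\tilde c=\sum_{n\ge0}\frac{(iy)^n}{n!}\,\partial_x^nc\;\chi_n .$$
The $n$-th term and its derivatives of any fixed order are $O(2^{-n}B_j)$. Moreover
$$2\partial_{\bar z}\tilde c=\sum_{n\ge0}\frac{(iy)^n}{n!}\big\{(\chi_n-\chi_{n+1})\partial_x^{n+1}c+i\chi_n'\partial_x^nc\big\}.$$
Here the $n$-th term is $O(2^{-n})$, and it vanishes unless $C'(n+2)^{\theta_0-1}|y|\ge\frac12$. Hence $|\partial_{\bar z}\tilde c|\le C\exp(-\epsilon|y|^{-1/(\theta_0-1)})$ if $\theta_0>1$, and $\partial_{\bar z}\tilde c=0$ near $y=0$ if $\theta_0=1$. In both cases \eqref{planch} shows that $U=(\partial_{\bar z}\tilde c)D_z^m\cC v$ satisfies $\|U\|_{L^2(\R^2)}\le C\|v\|_{-\rho_0;\theta_0}$ for some $\rho_0>0$.

The two terms of $R$ have the same jump at $y=0$, so $\partial_{\bar z}R=-U$ in the whole plane. After Fourier transformation in $x$ this reads $(\partial_y+\xi)\hat R=2i\hat U$. For $\xi>0$ we have $\hat R(\xi,-1)=0$, and therefore
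$$|\hat R(\xi,y)|\le2\int_{-1}^1|\hat U(\xi,y')|\,dy',\qquad|y|<1 .$$
For $\xi<0$ the same bound follows from $\hat R(\xi,1)=0$. This proves \eqref{rem}.
\end{proof}

\subsection{A weighted energy identity}

Put $Z=i\partial_z=\frac12(\partial_y+i\partial_x)$. For a real function $W(t,x,y)$ let
$$\cT W=\tfrac12\partial_tW+\Im\Big\{aZ^pW+\sum_{j,r}Z^{j-r}(\tilde c_{jr}W)\Big\}.$$
Suppose that $W\geq0$ vanishes for $|y|\ge1$. Suppose also that $\partial_tW$ and $\partial^\alpha W$, $|\alpha|\le p$, are bounded, continuous, and zero at $y=0$. For $v\in C^1([0,T];H^\infty)$ and $F=\cC v$ we then have
\begin{equation}\label{id}
\frac12\frac d{dt}\iint|F|^2W=\iint|F|^2\,\cT W+\Im\iint(\cR v-\cC Lv)\,\overline F\,W .
\end{equation}
The integrals are in $dx\,dy$. The term $\cR v$ is the sum of the remainders of Lemma \ref{ext}, so it obeys \eqref{rem}.

To prove \eqref{id}, write
$$\partial_tF=i\,\cC Lv-iaD_z^pF-i\sum\tilde c_{jr}D_z^{j-r}F-i\cR v,$$
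and observe that $\partial_z\overline F=0$ gives $\iint(D_z^mF)\overline F\,\tilde cW=\iint|F|^2Z^m(\tilde cW)$. If $\theta_0=1$ and $W$ vanishes near $y=0$, then \eqref{rem} and \eqref{id} extend by density to all $v\in\bigcap_{\rho>0}C^1([0,T];H_{-\rho;1})$.

In the next lemma $-\Phi_y$ plays the role of the frequency.

\begin{lemma}\label{point}
Let $W=e^{-2\Phi}$ with $\Phi$ real, and let $\xi=-\Phi_y$. Suppose that at some point $|\xi|\ge1$ and, for some $h\in(0,1]$ and $S\ge0$,
\begin{gather*}
|\Phi_x|\le h|\xi|,\qquad|\partial^\alpha\Phi|\le h|\xi|^{|\alpha|}\quad(2\le|\alpha|\le p),\\
|\partial^\alpha\Phi_x|\le S|\xi|^{|\alpha|}\quad(1\le|\alpha|\le p-1).
\end{gather*}
Then at that point, for $1\le j\le p-1$,
\begin{align}
W^{-1}\Im Z^pW&=-p\,\xi^{p-1}\Phi_x+O\big(|\xi|^{p-1}(h|\Phi_x|+S)\big),\label{pt1}\\
W^{-1}\Im\sum_rZ^{j-r}(\tilde c_{jr}W)&=\Im c_{j0}\,\xi^j(1+O(h))\notag\\
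&\qquad+O\big(B_j|\xi|^{j-1}(1+|y\xi|+|\Phi_x|+S)\big).\label{pt2}
\end{align}
The constants depend only on $p$, $\theta_0$ and the constant in \eqref{L}.
\end{lemma}

\begin{proof}
We have $ZW=\zeta W$ with $\zeta=\xi-i\Phi_x$. For $1\le m\le p$, the difference $W^{-1}Z^mW-\zeta^m$ is a real linear combination of products $\prod_iZ^{n_i}\zeta$, where $\sum(n_i+1)=m$ and some $n_i\ge1$. For $1\le n\le p-1$ we have $|Z^n\zeta|\le Ch|\xi|^{n+1}$. Also $|\Im Z^n\zeta|\le CS|\xi|^n$, because every term of $\Im Z^{n+1}\Phi$ contains an $x$-derivative. Using $|\Im\prod z_i|\le\sum_i|\Im z_i|\prod_{k\ne i}|z_k|$, we get
\begin{gather*}
W^{-1}Z^mW=\xi^m(1+O(h)),\\
W^{-1}\Im Z^mW=-m\xi^{m-1}\Phi_x+O\big(|\xi|^{m-1}(h|\Phi_x|+S)\big).
\end{gather*}
This contains \eqref{pt1}. It also gives \eqref{pt2}, since $\tilde c_{j0}=c_{j0}+O(|y|B_j)$ and, by Leibniz' rule, $\sum_rZ^{j-r}(\tilde c_{jr}W)=\tilde c_{j0}Z^jW+O(B_j|\xi|^{j-1}W)$.
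\end{proof}

\section{Proof of Theorem \ref{main}}

The implication (b)$\Rightarrow$(c) follows from the example \eqref{model}. We prove (a)$\Rightarrow$(b) in Subsections 4.1--4.3. There we may assume that $a\ge0$ or $a\le0$ on all of $[0,T]$, since the problem can be solved successively on the intervals in \eqref{sign}. We write $\sgn a=\pm1$ accordingly. The implication (c)$\Rightarrow$(a) is proved in Subsections 4.4 and 4.5.

\subsection{Construction of the weight}

Let $b\not\equiv0$ and $\sigma>0$. Let $\Omega$ be a smooth, bounded, nondecreasing function on $(0,\infty)$ such that
\begin{equation}\label{Om}
\omega_b\le\Omega,\qquad|(r\partial_r)^n\Omega|\le C_n\Omega\quad(n\in\N).
\end{equation}
Unless otherwise stated we take
$$\Omega(r)=\frac er\int_0^\infty\omega_b(s)e^{-s/r}ds .$$
Splitting intervals gives $\omega_b(rs)\le(1+s)\omega_b(r)$. Hence this choice satisfies \eqref{Om} with absolute constants, and $\Omega\le2e\,\omega_b$. For $V>0$ put
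$$w(x,V)=\jx^{-\sigma-1}\Omega(\jx/V),\qquad G(V)=\int_\R w(x,V)\,dx .$$
If $(b,\sigma)$ is $\tau$-admissible, then $r^{-\tau}\Omega(r)$ is bounded and tends to $0$ with $r$. By dominated convergence,
\begin{equation}\label{Gsmall}
V^\tau G(V)=\int_\R\jx^{\tau-\sigma-1}\,\frac{\Omega(\jx/V)}{(\jx/V)^{\tau}}\,dx\longrightarrow0\qquad(V\to\infty).
\end{equation}

\begin{lemma}\label{escape}
Let $\delta>0$ and $\varepsilon=\pm1$. There is a function $\lambda(t,x,V)\ge0$, of class $C^1$ in $t$ and smooth in $(x,V)$, such that $\varepsilon\lambda_x\ge0$ and
\begin{gather}
\lambda_t+\delta|a|V|\lambda_x|\ge b(t)\jx^{-\sigma},\label{esc1}\\
|\partial_x^m(V\partial_V)^n\lambda|\le CG(V),\qquad|\partial_x^m(V\partial_V)^n\lambda_x|\le C|\lambda_x|\qquad(m+n\le p).\label{esc2}
\end{gather}
The constant $C$ depends only on $p,\sigma,\delta$ and the constants in \eqref{Om}.
\end{lemma}

\begin{proof}
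Define
\begin{equation}\label{lam}
\begin{gathered}
\lambda=\lambda^0+K_0\int_{-\infty}^{\varepsilon x}w(x',V)\,dx',\\
\lambda^0=\jx^{-\sigma}\int_0^tb(s)e^{-\eta(s)}ds,\qquad\eta(s)=\frac{V(A(t)-A(s))}{\jx}.
\end{gathered}
\end{equation}
Each set $\{s\le t:\ i\le\eta(s)<i+1\}$ is an interval on which $\int|a|\le\jx/V$. Hence $\int_0^tb\,\eta^ne^{-\eta}ds\le C_n\omega_b(\jx/V)$ for all $n$, and so
\begin{equation}\label{lam0}
|\partial_x^m(V\partial_V)^n\lambda^0|\le C\jx^{1-m}w,\qquad m+n\le p+1 .
\end{equation}
In particular
$$\lambda_t=b\jx^{-\sigma}-|a|V\jx^{-1}\lambda^0\ge b\jx^{-\sigma}-C|a|Vw .$$
For large $K_0$ we get $\varepsilon\lambda_x\ge K_0w/2$ and then \eqref{esc1}. Since $\Omega$ is nondecreasing, integration over $[\,|x|,|x|+\jx\,]$ gives $\jx w\le CG$. Now \eqref{esc2} follows from \eqref{Om} and \eqref{lam0}.
\end{proof}

We write $\lambda_j,G_j$ for the functions attached to $(b_j,\sigma_j)$, and $\lambda^I_j,G_j^I$ for those attached to $(b^I_j,\sigma^I_j)$. They are taken to be zero when $b\equiv0$. In each of the half-planes $y>0$ and $y<0$ we always choose $\varepsilon=\sgn a\cdot(\sgn y)^{p-1}$.

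\subsection{Energy estimate for $\theta>1$}\label{ss:energy}

\begin{proposition}\label{energy}
Let $\theta>1$ and $P\in\cP_{\theta_0}$ with $\theta_0\le\theta$, where $B_1=1$ is allowed. Suppose that $(b_j,\sigma_j)$ is $\tau_j(1)$-admissible for $2\le j\le p-1$, that \eqref{im} holds, and that
$$G_\infty:=\limsup_{N\to\infty}N^{-1/\theta}\sum_{j=1}^{p-1}N^jG_j^I(N^{p-1})<\infty .$$
There is $C_*\ge1$ with the following property. Let $\rho>C_*G_\infty$, and in the case $\theta=\theta_0$ let also $C_*\rho\le\rho_0$. Then, for $L\in\{P,P^*\}$, $v\in C^1([0,T];H^\infty)$ and $s,t\in[0,T]$,
\begin{equation}\label{apriori}
\|v(t)\|_{-C_*\rho}\le C_\rho\Big(\|v(s)\|_{-\rho}+\Big|\int_s^t\|Lv(t')\|_{-\rho}\,dt'\Big|\Big).
\end{equation}
The same $C_*$ serves on every interval $[0,T']\subset[0,T]$, with $G_\infty$ computed on that interval.
\end{proposition}

\begin{proof}
By reversal of time we may assume $s\le t$. Let $\gamma\ge0$ and $\nu>0$. The case $\gamma=0$ will be used in Section 6. For $0<|y|<1$ put
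$$d=e^{-Kt}|y|,\qquad N=\nu d^{-1-\gamma},\qquad\mu=dN,\qquad
\phi(d)=\begin{cases}\nu d^{-\gamma}/\gamma,&\gamma>0,\\-\nu\log d,&\gamma=0,\end{cases}$$
so that $\phi'=-N$. Define $W=\chi(y)e^{-2\Phi}$, where $\Phi=\phi(d)+\Lambda(t,x,d)$ and
\begin{equation}\label{Lam}
\Lambda=K_1\sum_{j=1}^{p-1}N^j\lambda^I_j(t,x,N^{p-1})+K_1\mu\sum_{j=2}^{p-1}N^{j-1}\lambda_j(t,x,N^{p-1}).
\end{equation}
The constants $K,K_1$ are chosen below, and Lemma \ref{escape} is used with $\delta=(e^{-KT}/2)^{p-1}$. We write $\Lambda_t$ for the derivative at fixed $d$.

\smallskip
\emph{Step 1: a pointwise inequality.} We claim that $\cT W\le0$ wherever $d$ is small, $\mu$ is large and
\begin{equation}\label{star}
|\Lambda_x|+\sum_{n=1}^pd^n|\partial_d^n\Lambda|\le\mu/2 .
\end{equation}
The thresholds for $d$ and $\mu$ do not depend on $\nu$.

At such a point $\xi=-\Phi_y=(\sgn y)e^{-Kt}(N-\Lambda_d)$, so
$$\tfrac12e^{-KT}N\le|\xi|\le\tfrac32N,\qquad\tfrac12\mu\le|y\xi|\le\tfrac32\mu,\qquad\Phi_t=\Lambda_t+K|y\xi| .$$
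The $x$-derivatives of the terms in \eqref{Lam} all have the sign $\varepsilon$. Thus \eqref{esc2} and \eqref{star} give
$$|\partial^\alpha\Phi_x|\le C|y|^{-|\alpha|}|\Phi_x|,\qquad|\partial^\alpha\Phi|\le C\mu|y|^{-|\alpha|}\qquad(1\le|\alpha|\le p).$$
Since $|y|^{-1}\le2|\xi|/\mu$, Lemma \ref{point} applies with $h=C(\mu^{-1}+d)$ and $S=h|\Phi_x|$. By the choice of $\varepsilon$, for small $h$ we obtain
$$W^{-1}\cT W\le-\Lambda_t-\frac K2\mu-\delta|a|N^{p-1}|\Lambda_x|+C_1\Big(\mu+\sum_{j\ge1}B_j^IN^j+\mu\sum_{j\ge2}B_jN^{j-1}\Big).$$
The constant $C_1$ comes from \eqref{pt2} and from the bounds $|\xi|\le\frac32N$ and $1+|y\xi|+|\Phi_x|+S\le4\mu$. It is therefore independent of $K$ and $K_1$. We choose $K=2C_1$ and $K_1=C_1$, and the claim follows from \eqref{esc1}.

\smallskip
\emph{Step 2: comparison of norms.} Take $\gamma=1/(\theta-1)$ and define $\nu$ by $\rho=\theta\nu^{1-1/\theta}$. Then $\mu=\rho N^{1/\theta}/\theta$. By \eqref{esc2} and \eqref{Gsmall}, both $\Lambda$ and the left side of \eqref{star} are at most
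$$C\sum_jN^jG_j^I(N^{p-1})+o(\mu)\qquad(d\to0),$$
with $C$ independent of $\rho$. So if $C_*$ is large and $\rho>C_*G_\infty$, there is $d_0\in(0,e^{-KT}/2)$ such that $\cT W\le0$ and $\Lambda\le\mu=\gamma\phi(d)$ for $d\le d_0$. We have $\Phi\ge\phi(|y|)$ everywhere, and $\Phi\le(1+\gamma)e^{\gamma KT}\phi(|y|)$ for $d\le d_0$.

For $\eta\ne0$ the function $y|\eta|+\phi(y)$ of $y>0$ has minimum $\rho|\eta|^{1/\theta}$, attained at $y_\eta=(\nu/|\eta|)^{1/(1+\gamma)}$. Let $E[v]=\iint|\cC v|^2W$. We use \eqref{planch}, and for the lower bound at large frequencies $\eta$ we integrate only over $[y_\eta,2y_\eta]$. After enlarging $C_*$, independently of $\rho$, we get
\begin{equation}\label{norms}
c_\rho\|v\|_{-C_*\rho}^2\le E[v]\le\|v\|_{-\rho}^2 .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} For $d\ge d_0$ the function $\cT W$ is bounded. Since $\|F(\cdot+iy)\|_{L^2}$ is nonincreasing in $|y|$,
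$$\iint|F|^2\,\cT W\le C\iint_{d\ge d_0,\ |y|<1}|F|^2\le C\iint_{d_0/2\le d\le d_0}|F|^2\le CE[v].$$
By \eqref{rem} and \eqref{norms}, $\iint|\cR v|^2W\le CE[v]$. Hence \eqref{id} gives
$$\frac d{dt}E[v]\le CE[v]+2E[v]^{1/2}E[Lv]^{1/2},$$
and \eqref{apriori} follows from Gronwall's lemma. None of the constants which determine $C_*$ has to be changed when $[0,T]$ is replaced by a shorter interval.
\end{proof}

By regularization in $x$, \eqref{apriori} extends to $v\in C^1([0,T];H^{-p})$. Solutions of \eqref{CP} are therefore unique in $C([0,T];L^2)$.

For existence, let $g$ and $f(t)$ lie in $H_{C_*\rho;\theta}$. For $v\in C^1([0,T];H^\infty)$ with $v(T)=0$ consider the functional
$$P^*v\longmapsto\int_0^T\langle f,v\rangle\,dt-i\langle g,v(0)\rangle .$$
By \eqref{apriori} it is well defined and bounded for the norm of $L^1(0,T;H_{-\rho;\theta})$. The Hahn--Banach theorem gives a weak solution $u\in L^\infty(0,T;H_{\rho;\theta})$, of norm at most $C_\rho(\|g\|_{C_*\rho}+\int_0^T\|f\|_{C_*\rho})$. By the equation $u\in C^1([0,T];H^\infty)$, and by interpolation $u\in C([0,T];H_{\rho/2;\theta})$. The same argument on $[0,t]$ gives \eqref{wp}.

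Under the hypotheses of Remark \ref{imag} we have $G_\infty=0$ by \eqref{Gsmall}, so $\rho$ can be arbitrarily small. This proves that remark. Since $\tau_j(\theta)\ge\tau_j(1)$, the choice $B_j^I=B_j$ proves (a)$\Rightarrow$(b) for $\theta>1$.

\subsection{The analytic case}

Let $\theta=1$ and assume (a). By \eqref{Gsmall}, $\sum_jN^jG_j(N^{p-1})=o(N)$. We now use a separate weight for each derivative of the solution.

Fix a small $\rho\in(0,\frac18)$ and a function $\psi\in C_0^\infty((\frac14,4))$ with $0\le\psi\le1$ and $\psi=1$ on $[\frac12,2]$. Take $\delta=1$ in Lemma \ref{escape}. For $m\in\N_0$ put $N_m=\max\{m,m_0\}+1$ and
$$r=2\sqrt{\rho|y|},\qquad\Lambda_m=K\sum_{j=1}^{p-1}N_m^j\lambda_j(t,x,N_m^{p-1}),\qquad W_m=\psi\Big(\frac{|y|}\rho\Big)\frac{r^{2m}}{m!^2}\,e^{-2\Lambda_m}.$$
The constant $K$ is chosen below, and $m_0$ is large depending on $K$. By \eqref{esc2}, $\Lambda_m$ and $\partial_x\Lambda_m$ are uniformly $o(m)$, and we may assume that
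\begin{equation}\label{lip}
|\Lambda_m-\Lambda_{m'}|\le|m-m'|\qquad\text{for all }m,m'.
\end{equation}
Define
\begin{gather*}
(u,v)_E=\sum_m\iint D_z^m\cC u\;\overline{D_z^m\cC v}\;W_m,\qquad E[u]=(u,u)_E,\\
\cD[u]=\sum_m\sum_{j\ge1}\iint(m+1)^jB_j\,|D_z^m\cC u|^2W_m .
\end{gather*}

We have $r-|y|=\rho-(\sqrt\rho-\sqrt{|y|})^2$ and $\sum_ms^{2m}/m!^2\le e^{2s}$. By Stirling's formula, the single term $m=\lfloor s\rfloor$ of this sum is $e^{2s-o(s)}$. Thus \eqref{planch} gives
\begin{equation}\label{normsA}
c\|u\|_{0.95\rho}^2\le E[u],\qquad E[u]+\cD[u]\le C\|u\|^2_{2\rho}.
\end{equation}
Let $\Sigma$ be the part of $\{\rho/4\le|y|\le4\rho\}$ where $|y|\notin[\rho/2,2\rho]$. On $\Sigma$ we have $r-|y|\le0.92\rho$, so in the same way
\begin{equation}\label{edge}
\sum_m(m+1)^{2p}\iint_\Sigma|D_z^m\cC u|^2\frac{r^{2m}}{m!^2}\le C\|u\|_{0.95\rho}^2\le CE[u].
\end{equation}

Write $P=P_0+Q_0$ with $P_0=D_t+aD_x^p$, and apply \eqref{id} to $P_0$, $D_x^mu$ and $W_m$. In this case $\cR=0$. For $m\ge m_0$ and $\rho/2\le|y|\le2\rho$, Lemma \ref{point} applies with $\xi=m/(2y)$, with $h=o(1)$ as $m\to\infty$, and with $S=h|\partial_x\Lambda_m|$. Since $|\xi|\ge m+1$, \eqref{pt1} and \eqref{esc1} give
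$$\cT W_m\le-K\sum_{j\ge1}(m+1)^jB_jW_m .$$
The contribution of $\Sigma$ is controlled by \eqref{edge}, and that of the indices $m<m_0$ by $C\|u\|_{L^2}^2$. Hence
\begin{equation}\label{free}
\frac12\frac d{dt}E[u]+K\cD[u]\le CE[u]+|(P_0u,u)_E|,\qquad u\in C^1([0,T];H_{3\rho/2;1}).
\end{equation}

Next we show that, with $C_1$ independent of $K$,
\begin{equation}\label{lower}
|(Q_0u,v)_E|\le C_1(\cD[u]+\cD[v])+C(E[u]+E[v]).
\end{equation}
Write $\cC(a_jD_x^ju)=\tilde a_jD_z^j\cC u+R$ as in Lemma \ref{ext}. For $|y|\le y_1/2$, Cauchy's inequalities give
$$|\partial_z^n\tilde a_j|\le C_2^{n+1}n!B_j,\qquad\|\partial_z^mR(\cdot+iy)\|_{L^2}\le C_2^{m+1}m!\|u\|_{L^2},$$
with $C_2$ independent of $\rho$ and $K$. We have $\rho\le r\le4\rho$ on the support of $W_m$, and we take $\rho$ so small that $8\rho\le y_1$ and $4eC_2\rho\le\frac12$. The contribution of $R$ is then at most $C\|u\|_{L^2}E[v]^{1/2}$.

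Put $U_m=|D_z^m\cC u|W_m^{1/2}$ and $m'=m-n+j$. By Leibniz' rule and \eqref{lip},
\begin{align*}
W_m^{1/2}|D_z^m(\tilde a_jD_z^j\cC u)|&\le C_2B_j\sum_{n=0}^m(C_2r)^nr^{-j}\frac{m'!}{(m'-j)!}\,e^{\Lambda_{m'}-\Lambda_m}U_{m'}\\
&\le C_3B_j\sum_{n=0}^m2^{-n}(m+1)^{j/2}(m'+1)^{j/2}U_{m'},
\end{align*}
where $C_3$ is independent of $K$. The Cauchy--Schwarz inequality now gives \eqref{lower}. The term $j=0$ goes into $C(E[u]+E[v])$.

Choose $K=4C_1$, and let the data lie in $H_{2\rho;1}$. Define $u_n$ by
$$P_0u_0=f,\quad u_0(0)=g,\qquad P_0u_{n+1}=-Q_0u_n,\quad u_{n+1}(0)=0 .$$
These functions belong to $C^1([0,T];H_{\rho';1})$ for every $\rho'<2\rho$. Write $E_n=E[u_n]$ and $\cD_n=\cD[u_n]$. By \eqref{free} and \eqref{lower},
$$\tfrac12E_{n+1}'+3C_1\cD_{n+1}\le C(E_{n+1}+E_n)+C_1\cD_n .$$
With $I_n(t)=\int_0^te^{-8Cs}(CE_n+C_1\cD_n)\,ds$, this yields
$$\tfrac12e^{-8Ct}E_{n+1}(t)+3I_{n+1}(t)\le I_n(t).$$
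By \eqref{normsA}, $I_0(t)\le C(\|g\|_{2\rho}+\int_0^t\|f\|_{2\rho})^2$. Therefore $\sum u_n$ converges in $C([0,T];H_{0.95\rho;1})$ to a solution which satisfies \eqref{wp}.

A solution $u\in C([0,T];H_{2\rho;1})$ with zero data satisfies the same inequalities with $u_n=u_{n+1}=u$, so it vanishes. Since $\rho$ is arbitrarily small, (b) follows.

\subsection{Growth of wave packets}

Fix $\varphi\in\mathscr S(\R)$ with $\|\varphi\|_{L^2}=1$ and $\hat\varphi$ supported in $[0,1]$, and let $g_N=e^{iNx}\varphi$.

\begin{lemma}\label{growth}
Let $L$ be of the form \eqref{L} on $[0,T_1]$, $T_1\le T$, with $\theta_0=1$ and $\Im c_{j0}\ge cB_j$ for $j\ge1$. For every $c_0\in(0,1)$ there are $Y,C_0\ge3$ with the following property. Let $N\ge C_0$ and $C_0\log N\le M\le N/C_0$. Suppose that $u\in\bigcap_{\rho>0}C^1([0,T_1];H_{-\rho;1})$ satisfies $Lu=0$, $u(0)=g_N$ and
\begin{equation}\label{hyp}
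\|u(t)\|_{-\eta M/N;1}\le e^{M(1-c_0\eta)},\qquad t\in[0,T_1],\quad\frac1{2Y}\le\eta\le2Y .
\end{equation}
Then
\begin{equation}\label{concl}
J_N:=\sum_{j=1}^{p-1}N^j\int_0^{T_1}\frac{b_j(t)\,dt}{(1+N^{p-1}A(t))^{\sigma_j}}\le C_0M .
\end{equation}
The numbers $Y,C_0$ depend only on $c_0,c,p,T,\sigma_j$, the constant in \eqref{L}, and upper bounds for $|a|$ and $b_j$.
\end{lemma}

\begin{proof}
The function $\vartheta(\eta)=\log\eta+1-c_0\eta$ has maximum $\vartheta_0=-\log c_0$. Choose $Y$ so that $\vartheta\le-2$ outside $(1/Y,Y)$. Choose $\psi\in C_0^\infty((\frac1{2Y},2Y))$ with $0\le\psi\le1$ and $\psi=1$ on $[1/Y,Y]$. For $y>0$ put $\eta=Ny/M$, and let $F=\cC u$. On the support of $\psi$, \eqref{hyp} gives
\begin{equation}\label{hyp2}
\eta^{2M}\|F(t,\cdot+iy)\|^2_{L^2}\le e^{2M\vartheta(\eta)}.
\end{equation}
We take $C_0$ so large that $2YM/N\le\min\{1,\rho_0\}$. The other constants below do not depend on $C_0$, provided it is large.

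Suppose that $J_N>C_0M$. Put
\begin{gather*}
\Gamma(t)=\frac{(\vartheta_0+2)M}{J_N}\sum_jN^j\int_t^{T_1}\frac{b_j(s)\,ds}{(1+N^{p-1}A(s))^{\sigma_j}},\qquad X(t)=1+KN^{p-1}A(t),\\
\Lambda(t,x)=\Gamma(0)-\Gamma(t)\,\chi\big(x/X(t)\big)\ge0,\qquad W=\psi(\eta)\,\eta^{2M}e^{-2\Lambda},
\end{gather*}
with $W=0$ for $y\le0$. Note that $\Gamma(0)=(\vartheta_0+2)M$ and $|\partial_x^n\Lambda|\le CMX^{-n}$.

For $\eta\in[1/Y,Y]$, Lemma \ref{point} applies with $\xi=N/\eta$, $h=C(M^{-1}+M/N)$ and $S=CX^{-2}$. Moreover $1+|y\xi|+|\Lambda_x|+S\le CM\le C\xi/C_0$. For large $C_0$ we therefore have
$$W^{-1}\cT W\ge-\Lambda_t-C_1|a|N^{p-1}(|\Lambda_x|+X^{-2})+c_1\sum_{j\ge1}B_jN^j-C_1,$$
with $c_1>0$ and $C_1\ge1$ independent of $K$. Take $K=2C_1$.

On the support of $\chi(x/X)$ we have $\jx\le2X$, and on that of $\chi'(x/X)$ we have $|x|\ge X/2$. Hence
\begin{align*}
-\Lambda_t&=\Gamma'(t)\chi(x/X)+|\Lambda_x|\frac{|x|X'}{X}\\
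&\ge-\frac{\vartheta_0+2}{C_0}\sum_{j\ge1}(2K)^{\sigma_j}B_jN^j+C_1|a|N^{p-1}|\Lambda_x| .
\end{align*}
So, for large $C_0$ and $\eta\in[1/Y,Y]$,
$$\cT W\ge-C_1(1+|a|N^{p-1}X^{-2})W,\qquad\text{where}\quad\int_0^{T_1}|a|N^{p-1}X^{-2}dt\le1 .$$

On the rest of the support of $W$ we have $|\cT W|\le CN^p\eta^{2M}$. By \eqref{hyp2}, this region contributes $O(N^pe^{-4M})$ to \eqref{id}. By \eqref{rem} and by \eqref{hyp} with $\eta=2Y$,
$$\iint|\cR u|^2W\le C(2Y)^{2M}\|u\|^2_{-\rho_0;1}\le Ce^{2M\vartheta(2Y)}\le Ce^{-4M}.$$
For $E=\iint|F|^2W$, identity \eqref{id} and Gronwall's lemma now give
$$E(0)\le C\big(E(T_1)+N^pe^{-4M}\big).$$

At $t=T_1$ we have $\Lambda\equiv(\vartheta_0+2)M$, so $E(T_1)\le e^{-4M}$ by \eqref{hyp2}. At $t=0$ we have $F=e^{iNz}\varphi(z)$, where $\varphi$ is entire and nonzero, and $\Lambda=0$ for $|x|\le\frac12$. Integrating over $|x|\le\frac12$ and $1\le\eta\le1+1/M$, we get $E(0)\ge c'N^{-1}e^{-2M}$. Thus $e^{2M}\le CN^{p+1}$. For large $C_0$ this contradicts $M\ge C_0\log N$.
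\end{proof}

\subsection{Necessity of the conditions}

Let $P=D_t+Q(t)$ be extremal, and suppose that \eqref{CP} is well-posed in $H^\infty_\theta$. We apply Lemma \ref{growth} to the adjoint problem. Fix $t_1\in(0,T]$. No constant below depends on $t_1$.

Let $u_f$ be the solution with source $f$ and $g=0$. By \eqref{wp}, the functional $f\mapsto\langle u_f(t_1),g_N\rangle$ is bounded on $L^2(0,t_1;H_{\rho;\theta})$ for every $\rho>0$. Its norm is at most $C_\rho e^{-\rho'N^{1/\theta}}$, where $\rho'=\rho'(\rho)>0$. Thus it equals $i\int_0^{t_1}\langle f,v\rangle\,dt$ for some $v\in L^2(0,t_1;H_{-\rho;\theta})$. By density, $v$ is the same for all $\rho$.

Take $f=P(\alpha(t)v_0)$, where $v_0\in L^2$ has compact spectrum, $\alpha\in C^1$ and $\alpha(0)=0$. By uniqueness $u_f=\alpha v_0$. It follows that $\partial_tv=-iQ^*v$ and $v(t_1)=g_N$. For small $\rho$ the operator $Q^*$ maps $H_{-\rho;\theta}$ into $H_{-2\rho;\theta}$. Hence $v\in C^1([0,t_1];H_{-\rho;\theta})$ for all $\rho>0$, and
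\begin{equation}\label{adj}
\sup_t\|v(t)\|_{-2\rho;\theta}\le C_\rho e^{-\rho'(\rho)N^{1/\theta}}\qquad\text{for small }\rho>0 .
\end{equation}
Here we have assumed, as we may, that $\rho'\le\rho$. The function $u(t)=v(t_1-t)$ solves an equation of the form \eqref{L} with $c_{j0}(t)=-\overline{a_j}(t_1-t)$. The imaginary parts have the sign required in Lemma \ref{growth}.

It remains to check \eqref{hyp}. Fix a small $\rho_1$, let $\rho_1'=\rho'(\rho_1)$, and choose $c_0\in(0,1)$ with $2\rho_1(2c_0)^{1/\theta}\le\rho_1'/2$. Let $Y,C_0$ be given by the lemma. Put $M=\epsilon N^{1/\theta}$, where $0<\epsilon\le1/C_0$ and $2c_0Y\epsilon\le\rho'_1/2$. Let $\frac1{2Y}\le\eta\le2Y$.

By \eqref{adj} with $\rho=\rho_1$, the part of $u(t)$ with frequencies $|\xi|\le2c_0N$ has $L^2$ norm at most
$$Ce^{-\rho_1'N^{1/\theta}/2}\le Ce^{-c_0\eta M}.$$
If $\rho$ is small, depending on $\epsilon$, $c_0$ and $Y$, then $2\rho|\xi|^{1/\theta}\le\eta M|\xi|/(2N)$ for all $|\xi|\ge2c_0N$. By \eqref{adj} with this $\rho$, the remaining part of $u(t)$ has norm at most $C_\rho e^{-c_0\eta M}$ in $H_{-\eta M/N;1}$. So \eqref{hyp} holds for large $N$.

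Since $\epsilon$ is arbitrarily small, \eqref{concl} gives, for each $j$,
$$\sup_{0<t_1\le T}N^j\int_0^{t_1}\frac{b_j(t)\,dt}{\big(1+N^{p-1}(A(t_1)-A(t))\big)^{\sigma_j}}=o(N^{1/\theta}).$$
If $b_j\not\equiv0$, the left side is at least $cN^{j-(p-1)\sigma_j}$, whence $\sigma_j>\tau_j(\theta)$. It is also at least $2^{-\sigma_j}N^j\omega_{b_j}(N^{1-p})$, whence $\omega_{b_j}(r)=o(r^{\tau_j(\theta)})$. This proves (a) and completes the proof of Theorem \ref{main}. \qed

\medskip

This argument used only the $L^2$ norm of $f$ in time. Theorem \ref{main} is therefore unchanged if \eqref{wp} is stated with that norm, as in \cite{AACM}.

\begin{remark}\label{osc}
Without \eqref{sign}, condition (a) is not sufficient. Let $\theta>1$ and
$$P=D_t+a(t)D_x^3+i|a(t)|\jx^{-2}D_x^2 .$$
Then (a) holds for every $a$, because $\omega_{|a|}(r)\le r$. Take $0<t_1<t_2<\dots\to T$. Put $a(t)=n^{-1}\sin(\nu_n(t-t_n))$ on $[t_n,t_{n+1}]$, with $\nu_n(t_{n+1}-t_n)\in\pi\N$, and $a=0$ elsewhere. Fix a nonzero $g\in H^\infty_\theta$ with compact support.

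If $\nu_n$ is large enough, no solution of $Pu=0$ on $[t_n,t_{n+1}]$ has $u(t_n)=g$ and $\sup_t\|u(t)\|_{L^2}\le n$. Otherwise we could let $\nu_n\to\infty$. The solutions would be bounded in $L^2$ and equi-Lipschitz in $H^{-3}$. A subsequence would converge weakly, uniformly in $t$, to a solution of
$$\partial_tu=-\tfrac2{\pi n}\jx^{-2}\partial_x^2u,\qquad u(t_n)=g.$$
This equation is parabolic in reversed time and has analytic coefficients. So $g$ would be analytic, which is false.

Choose every $\nu_n$ in this way. If \eqref{wp} held, sources approximating $-i\delta(t-t_n)g$ would produce such solutions with a bound independent of $n$. Hence \eqref{CP} is not well-posed in $H^\infty_\theta$.
\end{remark}

\section{Proof of Theorem \ref{critical}}

Since $q<1$, all pairs $(b_j,\sigma_j)$ are $\tau_j(1)$-admissible. We use Proposition \ref{energy} with $B_j^I=B_j$ and $\theta_0=1$.

\smallskip
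\noindent\textbf{Proof of (i).} The moduli computed on $[0,T']$ satisfy
$$\omega_{b_j}(r)\le CT'^{k_j+1}\min\{1,r/T'^{\ell+1}\}^{\kappa_j}.$$
For $U=VT'^{\ell+1}\ge2$ it follows that
\begin{equation}\label{Gpower}
G_j(V)\le CT'^{k_j+1}\int_\R\jx^{-\sigma_j-1}\min\Big\{1,\frac{\jx}U\Big\}^{\kappa_j}dx\le CT'^{k_j+1}U^{-\min\{\sigma_j,\kappa_j\}},
\end{equation}
with an additional factor $\log U$ on the right if $\sigma_j=\kappa_j$.

Indices with $q_j<q$ do not contribute to $G_\infty$. If $q_j=q>0$, then $\min\{\sigma_j,\kappa_j\}<1$, and the total power of $T'$ in \eqref{Gpower} is $(k_j+1-(\ell+1)\sigma_j)_+$. So, without resonance, $G_\infty\le CT'^\beta$. Proposition \ref{energy} and the duality argument after it give (i).

\smallskip
\noindent\textbf{Proof of (ii).} Suppose that every $g\in H_{\rho;\theta}$ gives a solution in $C([0,T'];L^2)$. Fix $\theta'\in(1,\theta)$. Proposition \ref{energy} applies to the index $\theta'$ with $G_\infty=0$, so the solution is unique. By the closed graph theorem, the solution $u$ with datum $g_N$ satisfies
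$$\|u(t)\|_{L^2}\le Ce^{\rho(N+1)^q}.$$

By \eqref{apriori} we also have $\|u(t)\|_{-C_*;\theta'}\le Ce^{-N^{1/\theta'}}$. Choose $c_0\in(0,1)$ with $C_*c_0^{1/\theta'}\le\frac12$. This choice is independent of $\rho$ and $T'$. The part of $u(t)$ with frequencies $|\xi|\le c_0N$ has $L^2$ norm at most $Ce^{-N^{1/\theta'}/2}$. With $M=2\rho N^q$ we obtain
$$\|u(t)\|_{-\eta M/N;1}\le Ce^{-N^{1/\theta'}/2}+Ce^{\rho(N+1)^q-c_0\eta M}.$$
Since $q<1/\theta'<1$, the hypotheses of Lemma \ref{growth} hold for large $N$. Therefore
\begin{equation}\label{rhobound}
\limsup_{N\to\infty}N^{j-q}\int_0^{T'}\frac{t^{k_j}\,dt}{(1+N^{p-1}t^{\ell+1})^{\sigma_j}}\le C\rho,
\end{equation}
with $C$ independent of $\rho$ and $T'$.

Let $q_j=q$. If $\sigma_j<\kappa_j$, the left side of \eqref{rhobound} is at least $cT'^{k_j+1-(\ell+1)\sigma_j}$. If $\kappa_j\le\sigma_j$, then $\kappa_j=(k_j+1)/(\ell+1)$, and the left side equals
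$$\frac1{\ell+1}\int_0^\infty s^{\kappa_j-1}(1+s)^{-\sigma_j}ds .$$
This is positive, and it is infinite when $\sigma_j=\kappa_j$. So there is no resonance and $\rho\ge cT'^\beta$, which proves (ii). \qed

\section{Proof of Theorem \ref{sobolev}}

\noindent\textbf{Sufficiency.} Let $q=0$. We use the weight of Subsection \ref{ss:energy} with $\gamma=0$, so that $\mu=\nu$. We take $B_j^I=B_j$ and $\Omega_j(r)=C(r/(1+r))^{\kappa_j}$, which satisfies \eqref{Om}.

The second sum in \eqref{Lam} contributes $o(1)$, as $d\to0$, to $\Lambda$ and to the left side of \eqref{star}. By \eqref{Gpower}, the $j$-th term of the first sum contributes $O(1)$, unless $\sigma_j=\kappa_j=j/(p-1)$. In that case call this number $\kappa$ and put $V=N^{p-1}$. Then $N^j=V^\kappa$ and
$$V^\kappa w=\frac C{\jx}\Big(\frac V{V+\jx}\Big)^\kappa,\qquad|(V\partial_V)^n(V^\kappa w)|\le\frac{CV^\kappa}{(V+\jx)^{\kappa+1}}\quad(1\le n\le p).$$
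The last expression has a bounded integral in $x$. By \eqref{lam} and \eqref{lam0}, the term in question is $O(\log N)$, but its contribution to \eqref{star} is still $O(1)$. These constants do not depend on $\nu$.

Thus, for every large $\nu$, \eqref{star} holds and $\cT W\le0$ for small $d$. Moreover
$$c_\nu|y|^{2\nu+2s_0}\le e^{-2\Phi}\le|y|^{2\nu},\qquad 0<|y|<1,$$
where $s_0\ge0$ is independent of $\nu$, and $s_0=0$ if there is no resonance. With $s=\nu+\frac12$, \eqref{planch} gives
$$c\|v\|^2_{H^{-s-s_0}}\le E[v]\le C\|v\|^2_{H^{-s}}.$$

Step 3 of the proof of Proposition \ref{energy} now yields \eqref{apriori} for all large $s$, with the norm of $H^{-s-s_0}$ on the left and that of $H^{-s}$ on the right. This gives uniqueness. By duality, data in $H^{s+s_0}$ give solutions bounded in $H^s$. So \eqref{CP} is well-posed in $H^\infty$.

If $s_0=0$, the propagator between any two times is uniformly bounded in $H^s$ and in $H^{-s}$, hence in $L^2$ by interpolation. Duhamel's formula and density give well-posedness in $L^2$.

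\smallskip
\noindent\textbf{Necessity, case $q>0$.} Increasing the $k_j$ and $\sigma_j$ makes the class $\cP_1$ smaller and lowers $q$ continuously to $0$. We may therefore assume $0<q<1$. By Theorem \ref{critical}(ii), the operator \eqref{model} has a datum in $H^\infty$ with no solution in $C([0,T];L^2)$. Well-posedness fails both in $H^\infty$ and in $L^2$.

\smallskip
\noindent\textbf{Necessity, case $q=0$ with resonance.} We use Mizohata's approximate solutions \cite{M}. Let $\sigma_j=\kappa_j=j/(p-1)=:\kappa$, and suppose that the problem for
$$P=D_t+a(t)D_x^p+it^{k_j}\jx^{-\kappa}D_x^j$$
is well-posed in $L^2$. Put $t_0=0$ if $k_j\le\ell$, and $t_0=T/2$ otherwise. Multiplying by cutoffs in time which approximate a step at $t_0$, we get for $u\in C^1([t_0,T];H^p)$
\begin{equation}\label{L2}
\|u(t)\|_{L^2}\le C\Big(\|u(t_0)\|_{L^2}+\int_{t_0}^t\|Pu\|_{L^2}\,ds\Big).
\end{equation}

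Let $\eta(t)=N^{p-1}(A(t)-A(t_0))$. By the choice of $t_0$, $N^jt^{k_j}dt\asymp\eta^{\kappa-1}d\eta$ on $[t_0,T]$. With $\varepsilon=\sgn a$, define $u=e^{iNx-i\varepsilon N\eta(t)}U$, where
$$U(t,x)=\chi\big(x-\varepsilon p\eta(t)\big)\exp\int_{t_0}^tN^js^{k_j}\big\langle x-\varepsilon p(\eta(t)-\eta(s))\big\rangle^{-\kappa}ds .$$
Then $\partial_tU+paN^{p-1}\partial_xU=N^jt^{k_j}\jx^{-\kappa}U$.

Fix $R>2$, and for large $N$ define $t_N$ by $\eta(t_N)=R$. On $[t_0,t_N]$ the function $U$ is bounded in $H^p$ by a constant $C_R$. Hence
$$\int_{t_0}^{t_N}\|Pu\|_{L^2}\,dt\le C_R\int_{t_0}^{t_N}\big(|a|N^{p-2}+t^{k_j}N^{j-1}\big)dt\le C_R'/N .$$
On the other hand,
$$\|u(t_N)\|_{L^2}\ge\|\chi\|_{L^2}\exp\Big(c\int_0^R\frac{\eta^{\kappa-1}\,d\eta}{(1+\eta)^\kappa}\Big)\ge R^{c'}\|u(t_0)\|_{L^2}.$$
Letting $N\to\infty$ and then $R\to\infty$ contradicts \eqref{L2}. \qed

\end{document}
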